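\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\veps}{\varepsilon}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\mb}{\overline{\mathfrak{m}}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\def\S{\Sigma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Gluing spacetime Bartnik extensions]{Gluing spacetime Bartnik extensions, and the equivalence of definitions without convexity}
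\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bartnik mass of a region can be defined with smooth extensions, or with extensions that only match boundary data. For strictly outer-minimising extensions we prove that these definitions agree for general initial data satisfying the dominant energy condition, in every dimension, whenever the boundary mean curvature is positive. The mass is invariant under boosts of the boundary data and is upper semi-continuous. If constants are added to the mean curvature then, with at most countably many exceptions, it is continuous and equals the mass defined with non-strictly outer-minimising extensions.

Exceptions do occur. Among time-symmetric extensions with vanishing first Betti number, we find a mean convex $3$-ball of positive scalar curvature that has an outer-minimising extension matching its boundary data, but no smooth one.
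\end{abstract}

\maketitle

\section{Introduction}\label{S-intro}

Bartnik \cite{Bartnik-89} proposed to measure the mass of a compact region $\Omega$ as the infimum of the total masses of the isolated systems containing it. Two choices must be made before this becomes a definition. The exterior may be joined to $\Omega$ smoothly, or along a corner where only some boundary data are prescribed. A non-degeneracy condition is also needed, to prevent $\Omega$ from being hidden behind a small neck. We use Bray's condition \cite{Bray} that $\p\Omega$ be outer-minimising, which appears in the literature in both a strict and a non-strict form.

The ways of joining the exterior have been compared for time-symmetric data in dimension three. McCormick \cite{McC} used the non-strict condition. He showed that the definitions agree, and that the mass is continuous in the $C^{2,\tau}\times C^2$ topology, when the boundary metric and mean curvature satisfy the convexity condition
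\begin{equation}\label{eq-convex}
R(g)-2H\Delta_g(1/H)-\tfrac12H^2>0.
\end{equation}
Jauregui \cite{J} independently showed that they agree under the strict condition whenever $H>0$. The corresponding question outside of time symmetry is stated as open in the survey \cite{McC-survey}. Corners in general initial data have been studied in connection with the positive mass theorem \cite{JW,KKL,Tsang} and with fill-ins \cite{EKM}. For the Bartnik mass, the smoothing must leave $\Omega$ untouched and preserve both the energy condition and the non-degeneracy condition.

We answer this question for the strict condition, and prove a continuity theorem that does not need \eqref{eq-convex}. One might then hope to delete \eqref{eq-convex} from the theorems of \cite{McC} altogether. We show that this is impossible, at least for extensions with vanishing first Betti number. This class contains the extensions diffeomorphic to $\R^3$ minus a ball, which are the ones used in \cite{AJ}. We have not been able to remove this topological restriction from the counterexample; the positive results do not need it.

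Sections \ref{S-collar} and \ref{S-smoothing} develop the gluing construction, which is applied in Sections \ref{S-defns} and \ref{S-cont}. The counterexample is built in Section \ref{S-example} and analysed in Section \ref{S-failure}.

We now fix the definitions. All data are smooth and $n\geq3$. An initial data set $(M^n,\gamma,K)$ satisfies the \emph{dominant energy condition} (DEC) if $\mu\geq|J|$, where
\[
2\mu=R(\gamma)+(\tr K)^2-|K|^2,\qquad J=\dv K-d\tr K.
\]

\begin{definition}
A connected initial data set is \emph{asymptotically flat} if the complement of a compact set is diffeomorphic to $\R^n$ minus a ball, with $\gamma-\delta=O_2(|x|^{-\tau})$ and $K=O_1(|x|^{-\tau-1})$ for some $\frac{n-2}2<\tau\leq n-2$, and if $\mu,J\in L^1$. In terms of the ADM energy-momentum $(E,\mathbf p)$, we set $\m_{ADM}=\sqrt{E^2-|\mathbf p|^2}$ if $E\geq|\mathbf p|$, and $\m_{ADM}=E-|\mathbf p|$ otherwise.
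\end{definition}

A closed hypersurface $\S$ with unit normal $\nu$, pointing towards infinity, inherits a metric $g$ and a triple
\[
Z=(H,P,\omega)=\big(\dv_\S\nu,\ \tr_\S K,\ K(\nu,\cdot)|_{T\S}\big).
\]
We call $(\S,g,Z)$ \emph{Bartnik data} if $H>0$. Put $\ee=(1,0,0)$ and $\D(Z)=H-\sqrt{P^2+|\omega|_g^2}$, and note that $\D$ is superadditive. We write $Z\succeq Z'$ if $\D(Z-Z')\geq0$ everywhere, and $Z\succ Z'$ if $\D(Z-Z')>0$ everywhere. The \emph{boost} of $Z$ by a function $f$ on $\S$ is
\[
Z^f=(H^f,P^f,\omega^f)=(H\cosh f+P\sinh f,\ P\cosh f+H\sinh f,\ \omega+df).
\]
It describes the same surface in a different slice of a spacetime.

The boundary $\S=\p M$ is \emph{outer-minimising} if no enclosing surface has less area. Precisely, $\Per(V)\geq|V\cap\S|$ for every bounded set $V\subset M$ of finite perimeter, where $\Per$ is the perimeter in the interior of $M$ and $V\cap\S$ is the trace. It is \emph{strictly} outer-minimising if equality holds only for null sets.

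\begin{definition}
An \emph{extension} of Bartnik data $(\S,g,Z)$ is an asymptotically flat initial data set satisfying the DEC, whose boundary induces $(g,Z_+)$ for some $Z_+$. It is of
\begin{itemize}
\item type 1, if $(\S,g,Z)$ is the boundary of a given compact initial data set $\Omega$ to which the extension attaches smoothly;
\item type 2, if $Z=Z_+$;
\item type 3, if $Z\succeq Z_+$;
\item type 4, if $Z^f\succeq Z_+$ for some $f$ with $H^f>0$.
\end{itemize}
Let $\m_i$ be the infimum of $\m_{ADM}$ over the strictly outer-minimising extensions of type $i$, and $\mb_i$ the infimum over the outer-minimising ones, with $\inf\emptyset=\infty$.
\end{definition}

Type 2 is Bartnik's boundary condition \cite{Bartnik-TH}, and types 3 and 4 are the corner conditions of \cite{Tsang} and \cite{KKL}. The requirement $H^f>0$ is automatic if $H\geq|P|$. Both $\m_i$ and $\mb_i$ are nonincreasing in $i$, and $\mb_i\leq\m_i$.

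\subsection*{Summary of main results}
Theorem \ref{thm-defns} shows that $\m_1=\m_2=\m_3=\m_4$. The common value $\m_B$ depends only on the Bartnik data, up to boosts.

Theorem \ref{thm-cont} shows that $\m_B$ is upper semi-continuous in the $C^2\times C^0$ topology and identifies its points of continuity. These include $(g,Z+\lambda\ee)$ for all but countably many constants $\lambda$, and at such points all eight masses agree.

Theorem \ref{thm-counter} gives time-symmetric examples with $H>0$ for which, among extensions with $b_1=0$, we have $\mb_1\neq\mb_2$ and $\m_2\neq\mb_2$, and both $\m_2$ and $\mb_2$ are discontinuous.

\section{Construction of collars}\label{S-collar}

Consider data on $\S\times[0,1]$ of the form
\[
\gamma=N^2ds^2+g_s,\qquad K=aN^2ds^2+N(ds\otimes\omega+\omega\otimes ds)+B,
\]
with $\omega$ and $B$ tangential. The leaves $\S_s$ have second fundamental form $A=\dot g/2N$ and triple $Z=(\tr A,\tr B,\omega)$. The Gauss equation and a direct computation of $\dv K$ give, with all operators taken on the leaves,
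\begin{align*}
\mu&=-\dot H/N+aP-\Delta N/N-|\omega|^2+\tfrac12\big(R(g_s)-H^2-|A|^2+P^2-|B|^2\big),\\
J(\nu)&=-\dot P/N+aH+\dv\omega+2\omega(\nabla\log N)-\langle A,B\rangle,\\
J|_{T\S}&=\big(\dot\omega-d(Na)\big)/N+H\omega+\dv B+B(\nabla\log N,\cdot)-dP.
\end{align*}
The DEC says that $\G:=(\mu,J(\nu),-J|_{T\S})\succeq0$. We abbreviate these formulae as
\begin{equation}\label{eq-G}
N\G=-\dot Z+\big(NaP,\ NaH,\ d(Na)\big)+N\mathcal B .
\end{equation}

As in \cite{McC}, we will enlarge an extension slightly and fill the gap with a collar. Our collar also carries out a boost. It is allowed to lose a little mean curvature, which is why no convexity is required.

\begin{lemma}\label{lem-collar}
Let $(\S,g,Z)$ be Bartnik data and suppose $H^f>0$. There are $C,\veps_0>0$ such that, if $0<\veps<\veps_0$ and $\|g'-g\|_{C^2}\leq\veps^2$, then $\S\times[0,1]$ carries data with the following properties:
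\begin{enumerate}[(i)]
\item the DEC holds strictly, and every leaf has positive mean curvature;
\item $\S_0$ inherits $(g',Z-\veps\ee)$;
\item $\S_1$ inherits $((1+\veps)^2g,Z_1)$, where $|Z_1-Z^f|\leq C\veps$.
\end{enumerate}
The constants depend only on $C^2$ bounds for $g,Z,f$ and positive lower bounds for $g,H,H^f$.
\end{lemma}

\begin{proof}
For a constant $\Lambda\geq1$ set
\[
g_s=(1-s)g'+s(1+\veps)^2g,\qquad Z_s=(H_s,P_s,\omega_s)=\big(Z-\veps(1+\Lambda s)\ee\big)^{sf}.
\]
Since $H+P\tanh(sf)$ is monotone in $s$, $H_s$ has a positive lower bound when $\veps\Lambda$ is small. The choices
\[
N=\frac{\tr_{g_s}\dot g_s}{2H_s},\qquad a=\frac fN,\qquad B=\frac{P_s}{n-1}g_s,\qquad \omega=\omega_s
\]
make $\S_s$ inherit $(g_s,Z_s)$. The function $N/\veps$ is bounded in $C^2$ and bounded away from zero. Hence $|N\mathcal B|\leq C_1\veps$, with $C_1$ independent of $\Lambda$ as long as $\veps\Lambda$ is small. By \eqref{eq-G},
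\[
N\G=\veps\Lambda(\cosh sf,\sinh sf,0)+N\mathcal B,
\]
so $\D(N\G)\geq\veps(\Lambda e^{-\max|f|}-2C_1)$. Fix $\Lambda$ to make this positive, and then choose $\veps_0$.
\end{proof}

The loss is paid for by a conformal change of the exterior. In time symmetry this step appears in \cite{J}, and the differential inequality that preserves the DEC was used by Jaracz \cite{Jaracz}.

\begin{lemma}\label{lem-conf}
Let $(M,\gamma,K)$ be an extension. There is a bounded function $w$, with $w=0$ and $\p_\nu w<0$ on $\S$, such that for small $t>0$ and $u=1+tw$, the data $(u^{4/(n-2)}\gamma,u^{2/(n-2)}K)$ are asymptotically flat and satisfy the strict DEC. They induce $(g,Z_++c_nt\,\p_\nu w\,\ee)$, where $c_n=\frac{2(n-1)}{n-2}$, and their energy-momentum differs from that of $M$ by $O(t)$.
\end{lemma}

\begin{proof}
The new densities satisfy
\[
u^{4/(n-2)}\tilde\mu=\mu-c_n\Delta u/u,\qquad u^{4/(n-2)}|\tilde J|=|J+c_nK(\nabla u,\cdot)/u|,
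\]
so we need $-\Delta w>|K||\nabla w|$.

Choose $\varrho\geq0$ with $\varrho=0$ and $\p_\nu\varrho>0$ on $\S$, with $\varrho=|x|$ near infinity, and with $\Delta\varrho>0$ at every critical point. To obtain it, solve $\Delta\varrho=\epsilon$ inside a large sphere, with boundary values $0$ and $1$ and $\epsilon>0$ small, and continue outwards without critical points.

The quotient $(|K||\nabla\varrho|-\Delta\varrho)/|\nabla\varrho|^2$ is locally bounded above. It is therefore less than $k(\varrho)$ for a smooth $k$ that equals $-(n-1)/\varrho+C\varrho^{-1-\tau}$ for large $\varrho$. Let $w=-G(\varrho)$, where $G''=kG'$, $G(0)=0$ and $G'(0)=1$. Then $w$ satisfies the required inequality. Moreover $w=\mathrm{const}+O_2(|x|^{2-n})$, and $\Delta w$ and $|K||\nabla w|$ are $O(|x|^{-n-\tau})$. The remaining claims follow after a constant rescaling of the asymptotic coordinates.
\end{proof}

\section{Locally smoothing corners}\label{S-smoothing}

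A corner with a strict jump can be smoothed on one side only. Related constructions are given in \cite{BMN,JW,Miao}; see also the gluing theorem of Lin used in \cite{EKM}.

\begin{lemma}\label{lem-smooth}
Let $(dt^2+g^\pm_t,K^\pm)$ be data on $\S\times[0,t_0]$ with $g^-=g^+$ and $Z^-\succ Z^+$ at $t=0$. Suppose the minus data satisfy the DEC and the plus data satisfy the strict DEC. For small $\sigma>0$ there are data $(dt^2+g_t,K)$ satisfying the DEC, with $g_t=g^+_t+O(\sigma)$, that agree with the minus data to infinite order at $t=0$ and with the plus data for $t\geq t_0/2$. If $H^\pm>0$ on all leaves, then $H>0$ on all leaves.
\end{lemma}

\begin{proof}
Let $\chi$ be smooth, equal to $0$ on $(-\infty,0]$, to $e^{-1/t}$ for small $t>0$, and to $1$ on $[1,\infty)$, with $\chi'>0$ on $(0,1)$. Below, $\chi$ and $\chi'$ are evaluated at $t/\sigma$. Let $\xi$ be a fixed cut-off function, equal to $1$ near $0$ and supported in $[0,t_0/2)$. Set
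\[
g_t=g^+_t+\xi(t)\int_0^t(1-\chi)(\dot g^--\dot g^+),\qquad K=(1-\chi)K^-+\chi K^+ .
\]
For $t\geq\sigma$ this is an $O(\sigma)$ perturbation of the plus data in $C^2$, so the DEC holds.

For $t\leq\sigma$ we have $A=(1-\chi)A^-+\chi A^+$, which gives the claim about $H$. Also $g_t-g_t^-=O(\sigma\chi)$, together with its tangential derivatives. Separating the terms of \eqref{eq-G} in which $\chi$ is differentiated, we find
\[
\G=\frac{\chi'}\sigma\big(Z^--Z^++O(\sigma)\big)+\widetilde\G,
\]
where $\widetilde\G=\G^-+O(\chi)$ and $\widetilde\G=\G^++O(1-\chi+\sigma)$. The first term has $\D\geq C^{-1}\chi'/\sigma$. There is a fixed $c>0$ such that $\widetilde\G\succ0$ where $\chi\geq1-c$. Elsewhere $\chi\leq C\chi'$, and so $\D(\G)\geq C^{-1}\chi'/\sigma-C\chi\geq0$.
\end{proof}

The next lemma controls the non-degeneracy condition (cf.\ \cite{J}).

\begin{lemma}\label{lem-hull}
Let $\S$ be strictly outer-minimising for a continuous metric $\gamma$ that is asymptotically flat outside a compact set. Let $\gamma_j\to\gamma$ uniformly, with each $\gamma_j$ a constant multiple of $\gamma$ outside a fixed compact set. Then $\Per(V)-|V\cap\S|$, computed with $\gamma_j$, has minimisers. For large $j$ they all lie in any given neighbourhood of $\S$.
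\end{lemma}

\begin{proof}
Large coordinate spheres are mean convex, so minimisers $V_j$ exist and lie in a fixed compact set. Every $L^1$ limit is a minimiser for $\gamma$, so the volume of $V_j$ tends to zero. On the other hand, suppose $B_\rho$ is a ball disjoint from $\S$ and centred in the support of $V_j$. Comparison with $V_j\setminus B_{\rho'}$ for $\rho'<\rho$, and the isoperimetric inequality, give the usual bound $\operatorname{vol}(V_j\cap B_\rho)\geq C^{-1}\rho^n$ uniformly in $j$.
\end{proof}

\begin{thm}\label{thm-glue}
Let $(\S,g,Z)$ be Bartnik data, let $H^f>0$, and let $M$ be an extension inducing $(g,Z_+)$. Assume that either
\begin{enumerate}[(a)]
\item $Z^f\succeq Z_+$ and $M$ is strictly outer-minimising, or
\item $Z^f\succ Z_+$ and $M$ is outer-minimising.
\end{enumerate}
Let $\veps>0$ be small. Suppose we are given any data satisfying the DEC on an exterior collar of $\S$, inducing $(g',Z')$ with $\|g'-g\|_{C^2}+\|Z'-Z\|_{C^0}\leq\veps^2$. Then there is a strictly outer-minimising extension, diffeomorphic to $M$, that agrees with these data to infinite order along $\S$. Its mass tends to $\m_{ADM}(M)$ as $\veps\to0$.

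In case (b) the mass can be taken arbitrarily close to $(1+\veps)^{n-2}\m_{ADM}(M)$, and the allowed size of $\veps$ depends only on the bounds in Lemma \ref{lem-collar} and on $\min\D(Z^f-Z_+)$.
\end{thm}

\begin{proof}
Apply Lemma \ref{lem-conf} to $(M,\gamma,K)$ and scale lengths by $1+\veps$. Call the resulting metric $\gamma_\veps$. The new boundary data are $(1+\veps)^2g$ and
\[
Z_\veps=Z_++\frac{c_nt\,\p_\nu w}{1+\veps}\,\ee+O(\veps).
\]
We need $Z_1\succ Z_\veps$, with $Z_1$ as in Lemma \ref{lem-collar}. In case (a) this holds for $t=C'\veps$, with $C'$ large and fixed. In case (b) it holds for every small $t>0$. The stated uniformity follows because $H_+\geq0$ and $Z^f\succeq Z_+$ together bound $Z_+$.

We claim that $\gamma_\veps\geq(1+\veps/2)^2\gamma'$, for a metric $\gamma'$ that induces $g$ on $\S$ and in which $\S$ is outer-minimising. In case (b) take $\gamma'=\gamma$ and $t$ small. In case (a) we have $\gamma_\veps\geq(1+\veps/2)^2\gamma$ on a neighbourhood $U$ of $\S$ independent of $\veps$, because $w$ vanishes on $\S$. Take $\gamma'=(1-\delta\xi)\gamma$, where $0\leq\xi\leq1$, $\xi=0$ near $\S$, and $\xi=1$ outside $U$. For small fixed $\delta$, Lemma \ref{lem-hull} places the minimisers for $\gamma'$ in $\{\xi=0\}$, so $\S$ is outer-minimising for $\gamma'$. The claim follows for small $\veps$.

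Attach the collar of Lemma \ref{lem-collar} to $(M,\gamma_\veps)$. Let $V$ be a bounded set in the union, with trace $V_0$ on $\S_0$ and traces $V_1,V_2$ on the inner and outer sides of $\S_1$. On the collar, the vector field $X=(dA_{g'}/dA_{g_s})\nu$ is divergence free, and $|X|<1$ for $s>0$. Thus
\[
|V_0|_{g'}\leq\int_{\p V\cap\{0<s<1\}}|X|+|V_1\setminus V_2|_{g'}+|V_2|_{g'}.
\]
Recall that $g'=g+O(\veps^2)$. Up to a factor less than one, the second term is bounded by the perimeter of $V$ on $\S_1$. By the claim, the third is bounded in the same way by the perimeter of $V$ in $M$. So $\S_0$ is strictly outer-minimising.

Finally, apply Lemma \ref{lem-smooth} in Gaussian coordinates at $\S_0$, where $Z'\succ Z-\veps\ee$, and at $\S_1$, where the minus data are a short continuation of the collar. As $\sigma\to0$ the metrics converge uniformly, and a fixed neighbourhood of $\S_0$ stays foliated by leaves with $H>0$. By Lemma \ref{lem-hull} all minimisers lie in that neighbourhood, and by the divergence theorem they are null. The smoothing does not change the mass.
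\end{proof}

\section{Equivalence of definitions}\label{S-defns}

Call $\Omega$ \emph{locally extendable} if it lies in the interior of some initial data set satisfying the DEC. Without this, there are no extensions of type 1 at all.

\begin{thm}\label{thm-defns}
For all Bartnik data $(\S,g,Z)$,
\[
\m_2(g,Z)=\m_3(g,Z)=\m_4(g,Z)=:\m_B(g,Z),
\]
and $\m_B(g,Z^f)=\m_B(g,Z)$ whenever $H^f>0$. If the data bound a locally extendable region $\Omega$, then also $\m_1(\Omega)=\m_B(g,Z)$.
\end{thm}

\begin{proof}
Any Bartnik data are induced by some collar satisfying the DEC. Indeed, take $dt^2+\exp\big(\frac{2Ht-\Lambda t^2}{n-1}\big)g$ with $\Lambda$ large, and any $t$-independent $K$ inducing $P$ and $\omega$. Theorem \ref{thm-glue}(a), applied to this collar and to any strictly outer-minimising extension of type 4, gives $\m_2\leq\m_4$. Using the local extension of $\Omega$ as the collar gives $\m_1\leq\m_4$. Boosts form a group, so $\m_4$ is boost invariant.
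\end{proof}

Theorem \ref{thm-glue}(b) relates the strict and non-strict conditions.

\begin{prop}\label{prop-sandwich}
If $(g,Z)$ and $(g,Z')$ are Bartnik data with $Z\succ Z'$, then
\[
\m_B(g,Z)\leq\mb_4(g,Z')\leq\m_B(g,Z').
\]
\end{prop}

\begin{proof}
The difference $Z^f-(Z')^f$ is a Lorentz transform of $Z-Z'$. Hence $(Z')^f\succeq Z_+$ implies $Z^f\succ Z_+$, and $H^f>(H')^f$. Now apply Theorem \ref{thm-glue}(b).
\end{proof}

\begin{remark}\label{rmk-classes}
The constructions preserve the diffeomorphism type of the extension, and for $f=0$ they preserve $K=0$. The results of this section and the next therefore also hold for extensions of restricted topology and, omitting type 4, for time-symmetric extensions. For $n=3$ and $K=0$, Theorem \ref{thm-defns} is Jauregui's theorem.
\end{remark}

\section{Continuity of the Bartnik mass}\label{S-cont}

By Proposition \ref{prop-sandwich}, $\m_B(g,Z+\lambda\ee)\in[-\infty,\infty]$ is nonincreasing in the constant $\lambda$. Let $\m_B^+(g,Z)$ be its limit as $\lambda\downarrow0$. A jump in this one direction is the only obstruction to continuity.

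\begin{thm}\label{thm-cont}
If Bartnik data $(g_j,Z_j)$ converge to Bartnik data $(g,Z)$ in $C^2\times C^0$, then
\[
\m_B^+(g,Z)\leq\liminf\mb_4(g_j,Z_j)\leq\limsup\m_B(g_j,Z_j)\leq\m_B(g,Z).
\]
In particular, $\m_B$ is continuous at $(g,Z)$ if and only if $\m_B^+(g,Z)=\m_B(g,Z)$. In that case $\mb_2,\mb_3,\mb_4$ are continuous at $(g,Z)$ and equal to $\m_B$ there, and $\mb_1(\Omega)=\m_B(g,Z)$ for every locally extendable $\Omega$ with these data. On each ray $\{(g,Z+\lambda\ee):\lambda>-\min H\}$, all of this holds outside a countable set.
\end{thm}

\begin{proof}
The last inequality is Theorem \ref{thm-glue}(a) with $(g',Z')=(g_j,Z_j)$.

For the first, fix $\lambda>0$. Apply Theorem \ref{thm-glue}(b) with $f=0$ to the data $(g_j,Z+\lambda\ee)$, a type 2 extension of $(g_j,Z_j+\frac\lambda2\ee)$, and $(g',Z')=(g,Z+\lambda\ee)$. The allowed size of $\veps$ is independent of the extension and of large $j$. So for each small $\veps$ and all large $j$,
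\[
(1+\veps)^{2-n}\m_B(g,Z+\lambda\ee)\leq\m_B(g_j,Z_j+\tfrac\lambda2\ee)\leq\mb_4(g_j,Z_j).
\]
Let $j\to\infty$, then $\veps\to0$, and then $\lambda\to0$.

All the masses lie between $\mb_4$ and $\m_B$, and a monotone function has at most countably many jumps. This gives the remaining claims.
\end{proof}

In time symmetry with $n=3$, the continuity theorem of \cite{McC} and Proposition \ref{prop-sandwich} show that \eqref{eq-convex} excludes a jump. The rest of the article shows that a jump can occur.

\section{A borderline outer-minimising extension}\label{S-example}

From now on $n=3$ and $K=0$, and $\K$ denotes Gauss curvature. We build a region whose boundary has a shallow dent $S$, spanned by a piece $D$ of a static horizon with exactly the same area.

Let $r(y)$ be the even solution of $r''=-1/(2r^2)$ with $r(0)=1$. Then $r'^2=1/r-1$ and $r^2=1-\frac12y^2+\frac1{48}y^4+O(y^6)$. Write $c=\cosh x$. For a constant $L>0$ and $\theta\in\R/2\pi\mathbb Z$, the hyperbolic analogue of the Schwarzschild metric,
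\[
\gamma_0=dy^2+r^2(dx^2+L^2c^2d\theta^2),
\]
is scalar flat. We think of $y$ as depth. A graph $y=y(x)$ has area
\begin{equation}\label{eq-area}
2\pi L\int r\sqrt{r^2+y'^2}\,c\,dx=2\pi L\int\Big(1+\frac{y'^2-y^2}2+\frac{y^4}{48}-\frac{y'^4}8+\dots\Big)c\,dx.
\end{equation}
Its mean curvature $\HH[y]$, for the normal pointing towards smaller $y$, equals $\LL y:=c^{-1}(cy')'+y$ up to cubic terms.

Let $\phi$ be an even solution of $\LL\phi=0$ with $\phi(0)>0$. The equation is oscillatory; let $\rho_*$ be the first positive zero of $\phi$. Put
\[
\alpha=-\phi'(\rho_*),\qquad\kappa=\alpha^2\cosh\rho_*,\qquad G=\phi''-\phi'\tanh x,\qquad\langle u\rangle=\int_0^{\rho_*}uc\,dx.
\]
Integration by parts gives $3\langle\phi^2\phi'^2\rangle=\langle\phi^4\rangle$. Bochner's formula for $dx^2+c^2d\theta^2$ then gives $\langle\phi^2|\nabla^2\phi|^2\rangle=\langle\phi'^4\rangle+\frac13\langle\phi^4\rangle$. Since $G^2=2|\nabla^2\phi|^2-\phi^2$ and $G(\rho_*)\neq0$,
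\begin{equation}\label{eq-b0}
b_0:=\Big\langle\frac{\phi'^4}8-\frac{\phi^4}{48}\Big\rangle=\frac1{16}\langle\phi^2G^2\rangle>0 .
\end{equation}
We scale $\phi$ so that $4b_0=\kappa$.

For fixed $h$ and small $a>0$, let $y_{a,h}=a\phi+O(a^3)$ be the even solution of $\HH[y]=h\kappa a^3/\langle\phi\rangle$ with $y(0)=a\phi(0)$. Testing the first variation of \eqref{eq-area} with $\phi$, and with $y_{a,h}$ itself, gives
\begin{equation}\label{eq-shoot}
y_{a,h}(\rho_*)=-(1-h)\alpha a^3+O(a^5),\qquad \mathcal E=\Big(\frac14-\frac h2\Big)\kappa a^4+O(a^6).
\end{equation}
Here $2\pi L\mathcal E$ is the area of the graph minus that of $\{y=0\}$, both taken from $x=0$ to the first zero of $y_{a,h}$.

We first place a piece of $\gamma_0$ in an asymptotically flat manifold. We use the theorem of Mantoulidis and Schoen \cite{MS}: a metric on $S^2$ with $\lambda_1(-\Delta+\K)>0$ is induced on the minimal boundary of an asymptotically flat manifold with $R\geq0$ that is foliated by mean convex spheres.

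\begin{lemma}\label{lem-ambient}
For small $L$ there is a rotationally symmetric metric on $[-\rho_*,\rho_*]\times B^2$, even in $x$, with the following properties.
\begin{enumerate}[(i)]
\item It equals $\gamma_0$ on a collar $\{0\leq y\leq L/2\}$ of the lateral boundary $\{y=0\}$.
\item It has $R\geq0$, and $R>0$ somewhere. The discs $\{x=\mathrm{const}\}$ have mean curvature at least $\tanh|x|$ in the direction of increasing $|x|$.
\item For each $\rho_+<\rho_*$ close to $\rho_*$, the region $\Omega_*=\{|x|\leq\rho_+\}$ embeds as an outer-minimising set in an asymptotically flat metric on $\R^3$ with $R\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work on $|x|\leq\rho_*+1$.

\emph{Step 1: closing off the side $y>0$.} With $\tau=L^{-1}\int_0^ydy/r$, we have $\gamma_0=r^2(dx^2+L^2(d\tau^2+c^2d\theta^2))$. Fix $\epsilon<1/\cosh(\rho_*+1)$ and a large $\tau_0$. Choose $k(\tau)$ with $k=1$ for $\tau\leq1$, $k''<0$ on $(1,\tau_0)$, $|k'|\leq C|k''|$ on $[1,2]$, and $k=\epsilon\sin(\tau_0-\tau)$ near $\tau_0$. Let $\chi(\tau)$ be nondecreasing, equal to $0$ for $\tau\leq2$ and to $1$ near $\tau_0$. Take the metric
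\[
\big((1-\chi)r+\chi\big)^2(dx^2+L^2h_x),\qquad h_x=(1-\chi+\chi\epsilon c)^2d\tau^2+c^2k^2d\theta^2 .
\]
Each $h_x$ is smooth on the disc $\{0\leq\tau\leq\tau_0\}$, is nondecreasing in $|x|$, and has positive curvature for $\tau>1$. For $\tau\leq2$ the scalar curvature is $2|k''|/(L^2r^2k)+O(|k'|)$, and for $\tau\geq2$ it is $2L^{-2}\K(h_x)+O(1)$. This proves (i) and (ii) for small $L$.

\emph{Step 2: the side $z:=-y>0$.} By \eqref{eq-b0}, area decreases at fourth order in the direction $\phi$. We reverse this by adding shear. Let $p(z)$ be smooth, with $p=0$ for $z\leq0$, $0\leq p''\leq2$, and $p''=2$ for $z\geq z_0$. Let $\tilde p''=12p$, with $\tilde p=0$ for $z\leq0$. For even functions $b(x)$ and $\beta(x)$, the metric
\[
dz^2+r^2e^{2\tilde p\beta}\big(e^{2pb}dx^2+e^{-2pb}L^2c^2d\theta^2\big)
\]
has
\[
R=2p\hat b-2p'^2b^2-48p\beta+O(z^2p),\qquad\hat b:=c^{-1}(2bc'+b'c)',
\]
uniformly in $z_0$ and $L$. Put $48\beta=2\hat b-8b^2-\epsilon'$ with $\epsilon'>0$. Since $p'^2\leq4p$, we get $R\geq0$ for small $z$.

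Consider first the limiting case $z_0=0$, where $p=z^2$ and $\tilde p=z^4$. The integrand in \eqref{eq-area} gains the quartic terms $2\beta z^4-bz^2z'^2$. Integrating by parts,
\[
\langle2\beta\phi^4-b\phi^2\phi'^2\rangle=\tfrac13\langle b\phi^3G-b^2\phi^4\rangle-\tfrac{\epsilon'}{24}\langle\phi^4\rangle .
\]
Choose $b\phi^2$ close to $\phi G/2$ in $L^2$, and $\epsilon'$ small. The gain is then close to $\frac1{12}\langle\phi^2G^2\rangle$, which exceeds $b_0$.

Let $z_a(x)$ be the even graph with $z_a(0)=a\phi(0)$ and mean curvature $a^4$ towards larger $z$. The calculation behind \eqref{eq-shoot} now gives $z_a(\rho_*)=C_2a^3+O(a^4)$ with $C_2>0$. Since $z_a$ depends smoothly on $a$, and $\p_az_a=\phi+O(a^2)$ in $C^1$, we have $\p_az_a>0$ on $[-\rho_*,\rho_*]$ for $0<a\leq a_0$.

\emph{Step 3: an eigenvalue estimate.} Still with $z_0=0$, consider the sphere bounding $\{|x|\leq\rho_*,\ z\leq z_{a_0}(x)\}$. It consists of a top, two bands of height comparable to $a_0^3$, and two discs. We claim that $Q(u)=\int|\nabla u|^2+\K u^2$ is positive definite on rotationally symmetric functions, with the curvature concentrated on the edges included.

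The normal speed $j>0$ of the family $z_a$ satisfies $-\Delta j+\K j>0$ on the top, by the Gauss equation, $R\geq0$ and $\p_a(a^4)>0$. At the edges $|\nabla j|/j\leq Ca_0^{-2}$. So the top contributes a positive form plus a term that is at least $-CLa_0^{-2}u^2$, evaluated at the edges. If $u$ vanishes at $z=0$, then the bands and edges contribute at least $C^{-1}La_0^{-3}u^2$ there. Fix $a_0$ small. The part of $Q/L$ coming from $z\geq0$ is then independent of $L$, and is positive definite on functions vanishing at $z=0$.

By scale invariance, each disc contributes a coercive form that is at least $C^{-1}u^2|_{z=0}$, with $C$ independent of $L$. The claim follows for small $L$.

\emph{Step 4: the exterior.} For a metric $ds^2+\varrho^2d\theta^2$, the form $Q/2\pi$ equals $\int(\varrho u'^2+2\varrho'uu')ds$ plus the values of $u^2$ at the poles. Its positivity therefore survives replacing $\rho_*$ by a nearby $\rho_+<\rho_*$, taking $z_0>0$ small, and rounding off the two convex edges. We obtain a smooth ball containing $\Omega_*$, whose boundary has $H>0$ and $\lambda_1(-\Delta+\K)>0$. By \cite{MS} and Theorem \ref{thm-glue}(b), it has a smooth outer-minimising extension.

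If $z_0$ is small depending on $\rho_+$, we still have $\p_az_a>0$ for $|x|\leq\rho_+$ and $0\leq a\leq a_0$. For small $a$ this holds because $\p_az_a=\phi+O(a^2)$ uniformly in $z_0$, and for the other values it holds by convergence as $z_0\to0$. So the part of the ball outside $\Omega_*$ is foliated by mean convex graphs, and (iii) follows from the divergence theorem.
\end{proof}

We fix such an $L$ and turn to the dent.

\begin{lemma}\label{lem-dent}
For small $\ell>0$ there are $\rho=\rho_*-(\frac16+o(1))\ell^2$ and a smooth even function $Y$ on $[-\rho,\rho]$, positive in the interior and a multiple of $(\rho-|x|)^2$ near the ends, with the following properties.
\begin{enumerate}[(i)]
\item $Y,Y'=O(\ell)$, $YY''=O(\ell^2)$, $\HH[Y]>0$, and $\HH[2Y]<Y+\frac54Y'^2/Y$.
\item The graph $S$ of $Y$ has the same area as $D=\{y=0,\ |x|\leq\rho\}$.
\item No minimal graph in $\{0\leq y\leq Y\}$ is tangent to $S$ at two points with $x\geq0$. If an even minimal graph in this set is tangent to $S$ at its ends, then its area is at least that of the part of $S$ that it spans.
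\end{enumerate}
\end{lemma}

\begin{proof}
We work on $x\geq0$, with the variables $\xi=(\rho_*-x)/\ell^2$ and $\eta=y/(\alpha\ell^3)$. For bounded $\xi$, \eqref{eq-shoot} shows that the graphs of $y_{\ell,1/3}$ and of $y_{\lambda\ell,0}$, for $0\leq\lambda\leq1$, are given in $C^1$ by
\[
\eta=\xi-\tfrac23+O(\ell^2)\qquad\text{and}\qquad\eta=\lambda\big(\xi-\lambda^2+O(\ell^2)\big).
\]
In units of $\kappa\ell^4$, their excesses $\mathcal E$ are $\frac1{12}$ and $\frac14\lambda^4$ to leading order. A piece of a graph over a bounded range of $\xi$ contributes $\frac12\int\eta'^2d\xi+o(1)$.

Let $Y$ follow $y_{\ell,1/3}$ until $\xi=\frac23+\frac w2$, and then follow the parabola that is tangent to this graph there and is also tangent to $\eta=0$. To leading order the parabola is $\eta=(\xi-\frac23+\frac w2)^2/2w$. Smooth the junction on a much smaller scale, continuously in $w$. The excess of $Y$ is $\frac1{12}-\frac w4+\frac w6+o(1)$. By the intermediate value theorem it vanishes for some $w=1+o(1)$. This gives (ii) and the value of $\rho$.

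Before the junction, $\HH[Y]>0$, $\HH[2Y]=O(\ell^3)$ and $Y+|Y'|\geq C^{-1}\ell$. On the parabola, $Y''$ is comparable to $\ell^{-1}$, $YY''=\frac12Y'^2$ and $|Y'|/Y\geq C^{-1}\ell^{-2}$. So there $\HH[Y]>0$ and $\HH[2Y]=(1+o(1))Y'^2/Y$. The smoothing only interpolates between the two values of $Y''$, and (i) follows.

For (iii), let $y$ be a minimal graph tangent to $S$. Then $u=Y-y$ satisfies
\begin{equation}\label{eq-diff}
\LL u+O(\ell^2)u'+O(\ell^2)u=(1+O(\ell^2))\HH[Y]>0 .
\end{equation}
The operator $\LL$ has a positive solution on $[0,\rho_*]$, namely $\phi$ plus a small odd solution. Hence so does the operator in \eqref{eq-diff}. It follows that $u>0$ to the right of any tangency in $x\geq0$, which is the first claim.

Now let $y=y_{\lambda\ell,0}$ be tangent to $S$ at $x_1>0$. Suppose $x_1$ precedes the junction. Then $u=O(\ell^3)$ in $C^1$, so $\LL u>0$ on $[0,x_1]$. But $\int_0^{x_1}\phi\,\LL u\,c\,dx=0$ by parts, a contradiction. So, unless $\lambda=0$ and the graph is $D$, the line $\eta=\lambda(\xi-\lambda^2)$ is tangent to $\eta=\frac12(\xi-\frac16)^2$ to leading order. Equating slopes and heights, and dividing by $\lambda$, gives $\lambda^2=\frac\lambda2+\frac16+o(1)$. In particular $\lambda>\frac12$. The graph together with the rest of $S$ then has excess
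\[
\tfrac14\lambda^4-\tfrac14\lambda^3+\tfrac16\lambda^3+o(1)>0,
\]
whereas $S$ has excess zero.
\end{proof}

Take $\rho_+=\frac12(\rho+\rho_*)$. Continue the parabola beyond $|x|=\rho$ as a convex arc of length $O(\ell^2)$ in the $(x,y)$ plane that joins $\{|x|=\rho_+\}$ smoothly, with curvature at least $1$ where its slope is at most $1$. Let $\Omega'$ be $\Omega_*$ with its edges rounded off by this arc, and put
\[
\Omega=\Omega'\setminus\{|x|<\rho,\ y<Y(x)\}.
\]
This is a smooth ball with $R\geq0$, and its boundary $\S$ has $H>0$.

\begin{prop}\label{prop-exists}
The ball $\Omega$ is outer-minimising in the manifold of Lemma \ref{lem-ambient}(iii).
\end{prop}

\begin{proof}
The set $\Omega_*\setminus\Omega'$ is foliated by mean convex equidistants of the arc, so $\Omega'$ is outer-minimising. Hence some set of least perimeter containing $\Omega$ lies in $\Omega'$. The largest such set $V$ is rotationally symmetric and even in $x$. Its boundary is $C^{1,1}$, and is smooth and minimal away from $\S$ \cite[Theorem 1.3]{HI}.

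No component of $\p V\setminus\S$ is closed, by Lemma \ref{lem-ambient}(ii) and the maximum principle. Each is therefore generated by an arc tangent to $S$ at both ends, and this arc is a graph by uniqueness for the minimal surface ODE. By Lemma \ref{lem-dent}(iii) it crosses $x=0$, and so it coincides with its mirror image. Beyond the ends of the outermost such arc, $\p V$ follows $\S$. Lemma \ref{lem-dent}(iii) now gives $|\p V|\geq|\S|$.
\end{proof}

\section{Failure of equivalence in the non-strict case}\label{S-failure}

We show that no change of the exterior, however large, makes $\Omega$ strictly outer-minimising.

\begin{prop}\label{prop-rigid}
For small $\ell$, the ball $\Omega$ is not strictly outer-minimising in any smooth asymptotically flat manifold $\widehat M$ without boundary that has $R\geq0$ and $b_1(\widehat M)=0$.
\end{prop}

The proof applies Stern's level set method \cite{Stern} (see also \cite{HKK}) to an obstacle problem. The equation is chosen to be sharp on $\gamma_0$, and the obstacle lies essentially inside $\Omega$, where the geometry is known.

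\subsection*{A level set identity}
For a function $v<2$, write $s=|\nabla v|$ and $r=1-v/2$. Let $T$ be the restriction of $\nabla^2v$ to the level sets, and $H=-\tr T/s$ their mean curvature in the direction of decreasing $v$. Given a weight $W(v,s)$, set
\[
\Phi=\frac W{r^2}-\frac{s^2}{2r},\qquad F=\Phi+\frac s2\Phi_s,
\]
\[
\I[v]=\frac{|\nabla^2v|^2-(\Delta v)^2}{2s}+\frac{Rs}2+\dv\Big(\Phi\frac{\nabla v}s\Big).
\]
Where $s>0$, the Bochner formula and the Gauss equation give
\begin{equation}\label{eq-stern}
\dv\Big(\nabla s+(\Phi-\Delta v)\frac{\nabla v}s\Big)=\I[v]-\K s .
\end{equation}
The flux of this field through $\{v=t\}$, in the direction $\nabla v$, is
\[
\mathcal F_v(t)=\int_{\{v=t\}}(\Phi+sH).
\]
Put $a=\tr T-s\Phi_s$. Splitting the Hessian into normal and tangential parts gives
\begin{equation}\label{eq-I}
\I[v]=s\Big(\frac R2+\mathcal J\Big)+\frac1s\Big(\frac12|\mathring T|^2+|\nabla^\top s|^2+\frac34a^2+a(F-\Delta v)\Big),
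\end{equation}
where
\[
\mathcal J=\Phi_v+\frac{\Phi\Phi_s}s-\frac{\Phi_s^2}4=\frac{W_v}{r^2}+\frac{W_s}{r^4}\Big(\frac Ws-\frac{W_s}4\Big).
\]

We take $W=\eta(v)\chi(s)$. Here $\eta$ increases from $0$ to $1$ on $[\delta,2\delta]$ and is constant elsewhere. The function $\chi$ equals $s^2/s_*^2$ near $0$, equals $1$ for $s\geq2s_*$, and satisfies $0\leq s\chi'\leq2\chi$. Then $F$ is a smooth function of $(v,\nabla v)$, it is $O(s^2)$, and $F\leq2/r^2$. By \eqref{eq-I}, if $R\geq0$ then
\begin{equation}\label{eq-good}
\I[v]\geq\eta'(v)\chi(s)s\qquad\text{wherever }\Delta v=F .
\end{equation}

The model function is $v_0(y)=2(1-r(y))=\frac12y^2+O(y^4)$, for which the two meanings of $r$ agree. In the metric $\gamma_0$, with $W=1$, it satisfies $\Delta v_0=F$, and $a$, $\mathring T$ and $\nabla^\top s$ all vanish.

\subsection*{The obstacle}
Suppose that Proposition \ref{prop-rigid} fails for some $\widehat M$. Extend the coordinates smoothly a little way across $S$. Let $\widetilde Y$ be $Y$ minus a nonzero bump function near $x=0$, so small in $C^2$ that the strict inequalities used below are unaffected. Put
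\[
\zeta_0=\min\{y,\tfrac12(\rho-|x|)\},\qquad\zeta=\min\{\zeta_0,2(y-\widetilde Y)\}.
\]
We regard $\zeta_0$ as a function on $\Omega_*$ and $\zeta$ as a function on a neighbourhood of $\Omega$ in $\widehat M$. Only values up to a small constant $y_1<L/2$ matter, so $y$ may be taken to be $L/2$ beyond the collar. We choose $y_1$ first and then $\ell\ll y_1$.

Let $\mathsf A$ be the perimeter of $\{\zeta_0>0\}$. Since $|S|=|D|$, this is also the perimeter of $\Omega\cap\{|x|<\rho\}$. The set $\{\zeta>0\}$ is the union of the latter set and a small bump outside $\Omega$. Hence every bounded set $V\supset\{\zeta>0\}$ of finite perimeter in $\widehat M$ satisfies
\begin{equation}\label{eq-lower}
\Per(V)\geq\Per(V\cap\Omega)+\Per(V\cup\Omega)-\Per(\Omega)>\Per(V\cap\Omega)\geq\mathsf A .
\end{equation}
The strict inequality is our assumption on $\widehat M$, and the last one follows from Lemma \ref{lem-ambient}(ii). We will contradict \eqref{eq-lower}.

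The function $\zeta$ has two creases, $\{y=2\widetilde Y\}$ and $\{2y=\rho-|x|\}$, which are disjoint where $\zeta>0$. In $\min\{f_1,f_2\}=\frac12(f_1+f_2-|f_1-f_2|)$, replace the absolute value by its mollification at a scale $\sigma\ll\delta$. With this smoothing understood, let
\[
\psi=v_0(\zeta),\qquad\psi_0=v_0(\zeta_0),\qquad t_1=v_0(y_1).
\]
Outside $\{\zeta>0,\ \psi\geq\delta/2\}$, continue $\psi$ smoothly over $\widehat M$ with values less than $\delta$. We take $4s_*$ less than the minimum of $|\nabla\psi|$ and $|\nabla\psi_0|$ on the levels in $[\delta,t_1]$, so that $\chi=1$ there.

\begin{lemma}\label{lem-obstacle}
Let $\mathcal C=\{\delta\leq\psi\leq t_1,\ \Delta\psi\leq3\}$, and write $(\cdot)_-$ for the negative part. As $\sigma\to0$ and then $\delta\to0$,
\[
\mathcal F_\psi(t_1)+4\pi t_1+\int_{\mathcal C}\big(\I[\psi]-\eta'(\psi)s\big)_-\leq\mathsf A+o(1).
\]
\end{lemma}

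\begin{proof}
We begin with the set $\{\psi\geq2\delta\}$, where $W=1$. Away from the smoothing layers there are three regions.
\begin{itemize}
\item Where $\zeta=y$, we have $\I[\psi]=0$.
\item Where $\zeta=2(y-\widetilde Y)$, Lemma \ref{lem-dent}(i) gives $\Delta\psi=4+O(\ell^2)$. This region does not meet $\mathcal C$.
\item Where $\zeta=\frac12(\rho-|x|)$, \eqref{eq-I} and Lemma \ref{lem-ambient}(ii) give $\I[\psi]=-H(1-\frac14|\nabla x|^2)+O(y_1)<0$.
\end{itemize}

Next consider a crease, written as $\{w=0\}$ with $\zeta=\min\{y,y+w\}$. Let $\mathbf n$ be its unit normal pointing towards smaller $y$, and $H_c$ its mean curvature. In the layer,
\[
\nabla^2\psi=B-\lambda\,\mathbf n\otimes\mathbf n,\qquad0\leq\lambda\leq Cs/\sigma .
\]
Up to $O(\sigma)$, the pair $(\nabla\psi,B)$ is the gradient and Hessian at the crease of one of the functions $v_0(y+tw)$, with $0\leq t\leq1$. The expression $\I$ is affine in the $\mathbf{nn}$ entry of the Hessian, so
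\[
\I[\psi]=-\lambda\Gamma+O(1),
\]
where $\Gamma$ is the coefficient of that entry, evaluated on the crease.

All of the functions $v_0(y+tw)$ restrict to $v_0$ on the crease. Let $p$ be the length of their common tangential gradient and $-q$ the normal derivative, so that $s^2=p^2+q^2$. The definition of $\I$ gives
\[
s\Gamma=-\Delta_cv_0+H_cq+\frac{p^2}{r^2s^2}-\frac{p^2}{2r}-\frac{q^2}r,
\]
with $\Delta_c$ the Laplacian of the crease. Let $q_0,s_0$ be the values for $t=0$. By \eqref{eq-I}, $\I$ vanishes to second order at the Hessian of $v_0$, so $\Gamma=0$ when $q=q_0$. Subtracting,
\begin{equation}\label{eq-Gamma}
s\Gamma=(q-q_0)\Big[H_c-(q+q_0)\Big(\frac1r+\frac{p^2}{r^2s^2s_0^2}\Big)\Big].
\end{equation}

On the crease $2y=\rho-|x|$ we have $-\frac12q_0\leq q\leq q_0$. The quantities $p,q_0,s,s_0$ are comparable to $y$, and $H_c$ is bounded. So the bracket is negative for small $y_1$. Thus $\Gamma\geq0$, and $\I[\psi]\leq C$ in this layer.

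On the crease $y=2\widetilde Y$ we have $q\geq q_0$. Up to factors $1+O(\ell^2)$,
\[
q\leq2q_0,\qquad s=q,\qquad s_0=q_0=2\widetilde Y,\qquad p=2|\widetilde Y'|s_0 .
\]
The term subtracted from $H_c=\HH[2\widetilde Y]$ in \eqref{eq-Gamma} is therefore at least $(1-o(1))(4\widetilde Y+\frac32\widetilde Y'^2/\widetilde Y)$. By Lemma \ref{lem-dent}(i) the bracket is again negative. Thus $\Gamma\leq0$, and $\I[\psi]\geq-C$ in this layer.

The layers have volume $O(\sigma)$, and $\psi=\psi_0$ near the level $t_1$. The level sets of $\psi_0$ are spheres, so \eqref{eq-stern} and the Gauss--Bonnet theorem give
\begin{align*}
\int_{\mathcal C\cap\{\psi\geq2\delta\}}\I[\psi]_-&\leq-\int_{\{2\delta\leq\psi_0\leq t_1\}}\I[\psi_0]+O(\sigma)\\
&=\mathcal F_{\psi_0}(2\delta)-\mathcal F_\psi(t_1)-4\pi(t_1-2\delta)+O(\sigma).
\end{align*}
On $\{\psi_0=2\delta\}$ we have $\Phi\to1$ and $s\to0$, while $\int|H|$ stays bounded. Hence $\mathcal F_{\psi_0}(2\delta)\to\mathsf A$.

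It remains to treat $\{\delta\leq\psi\leq2\delta\}$. There $B=v_0''\,d\zeta\otimes d\zeta+O(s)$, so $\I[\psi]-\eta's\geq-C(1+\lambda/s)$, with $C$ independent of $\delta$ and $\sigma$. The integral of this bound is controlled by the volume of the set and the area of the creases within it. Both tend to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-rigid}]
Let $X\subset\widehat M$ be the region between the sphere $\S_1=\{\psi=t_1\}$ and a coordinate sphere of large radius $R_0$. Let $\beta$ be smooth and nondecreasing, zero on $(-\infty,0]$ and positive elsewhere. For $\epsilon>0$ consider
\[
\Delta v=F(v,|\nabla v|)-\pi_\epsilon,\qquad\pi_\epsilon=\epsilon^{-1}\beta(\psi-v),
\]
with $v=t_1$ on $\S_1$ and $v=\delta$ on the outer sphere. The constants $\delta$ and $t_1$ are a subsolution and a supersolution, and $F$ has quadratic growth in the gradient. So there is a smooth solution $v_\epsilon$ between them \cite{AC}.

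\emph{Step 1: the limit $\epsilon\to0$.} At a positive maximum of $\psi-v_\epsilon$, the gradients agree and $\pi_\epsilon\leq F-\Delta\psi$. Thus $\pi_\epsilon$ is bounded independently of $\epsilon$. Since
\begin{equation}\label{eq-U}
\Delta(1/r)=\frac1{2r^2}\Big(\frac{W+\frac s2W_s}{r^2}-\pi_\epsilon\Big),
\end{equation}
$v_\epsilon$ is bounded in every $W^{2,p}$. A subsequence converges in $C^1$ to some $v\geq\psi$.

The weak limit $\pi_0$ of $\pi_\epsilon$ vanishes off $\{v=\psi\}$. Almost everywhere on that set, $\nabla^2v=\nabla^2\psi$ and $0\leq\pi_0=F-\Delta\psi$. As $F<3$, the set lies in $\mathcal C$ up to a null set. Multiplying $-\Delta(\psi-v_\epsilon)+\pi_\epsilon=F-\Delta\psi$ by $\pi_\epsilon$ and integrating by parts gives $\limsup\int\pi_\epsilon^2\leq\int\pi_0^2$. So $v_\epsilon\to v$ strongly in $W^{2,2}$.

Let $G_\epsilon=\{\psi>v_\epsilon\}$. At every limit point of these sets, $v=\psi$ and $\nabla v=\nabla\psi$. On $\S_1$ this follows from the $C^1$ convergence and the equality of the boundary values. Hence $|\nabla v_\epsilon|>2s_*$ on $\overline{G_\epsilon}$ for small $\epsilon$. Using \eqref{eq-good} outside $G_\epsilon$, we obtain
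\begin{equation}\label{eq-bulk}
\int_{\{s>0\}}\I[v_\epsilon]\geq\int_X\eta'(v_\epsilon)\chi s-\int_{\mathcal C}\big(\I[\psi]-\eta'(\psi)|\nabla\psi|\big)_--o(1).
\end{equation}

\emph{Step 2: the level sets.} Near its critical points, $v_\epsilon$ solves $\Delta v=F=O(s^2)$. By the strong maximum principle and the Hopf lemma, it has no interior local extrema and no critical points on $\p X$. Since $b_1(X)=0$, each component of a regular level set separates $X$. Two such components would cut off a region disjoint from $\p X$, which would contain an extremum. So the regular level sets are connected, and each has total curvature at most $4\pi$.

Near the critical set, $(\Phi-\Delta v)\nabla v/s$ is a $C^1$ field whose divergence vanishes where $s=0$. The function $s$ is semiconvex and attains its minimum on that set, so the measure $\Delta s$ is nonnegative there. Integrating \eqref{eq-stern}, with Sard's theorem and the coarea formula, now gives
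\begin{equation}\label{eq-flux}
\int_{\{s>0\}}\I[v_\epsilon]\leq\mathcal F_{v_\epsilon}(t_1)-\mathcal F_{v_\epsilon}(\delta)+4\pi t_1 .
\end{equation}

\emph{Step 3: the boundary terms.} By \eqref{eq-U}, $1/r$ is subharmonic outside a fixed compact set. In the asymptotic coordinates, the barrier $C(|x|^{-1/2}-R_0^{-1/2})$ gives $s=O(R_0^{-3/2})$ on the outer sphere, where $H\sim2/R_0$. We fix $R_0$, independently of the other parameters, so that $\mathcal F_{v_\epsilon}(\delta)\geq0$.

On $\S_1$ we have $|\nabla v|\leq|\nabla\psi|$, because $\psi\leq v\leq t_1$. Also $H\geq|\nabla\psi|/r$, except on a set of area $O(\sigma)$ where $H\geq-C$. The function $sH-s^2/2r$ is increasing for $s\leq rH$, and $W\leq1$. Therefore
\[
\limsup_{\epsilon\to0}\mathcal F_{v_\epsilon}(t_1)\leq\mathcal F_\psi(t_1)+O(\sigma).
\]

\emph{Step 4: conclusion.} Combine Step 3 with \eqref{eq-bulk}, \eqref{eq-flux} and Lemma \ref{lem-obstacle}. Removing the factor $\chi$ costs at most $2s_*\max\eta'\cdot\operatorname{vol}(X)$. By the coarea formula,
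\[
\int_\delta^{2\delta}\eta'(t)\,\big|\{v_\epsilon=t\}\big|\,dt\leq\mathsf A+o(1)
\]
as $\epsilon$, $s_*$, $\sigma$ and $\delta$ tend to zero in turn. So some level set has area at most $\mathsf A+o(1)$, and it bounds a region containing $\{\psi>3\delta\}$. These regions lie in a fixed compact set. A subsequence converges in $L^1$ to a set $V\supset\{\zeta>0\}$ with $\Per(V)\leq\mathsf A$, contradicting \eqref{eq-lower}.
\end{proof}

\begin{thm}\label{thm-counter}
Let $n=3$, and define all masses using only time-symmetric extensions $M$ with $b_1(M)=0$. There is a metric $\gamma$ on the closed ball $\Omega$, with $R\geq0$ and Bartnik data $(g,H)$ with $H>0$, such that:
\begin{enumerate}[(i)]
\item $\mb_2(g,H)\leq\mb_1(\Omega,\gamma)<\infty$, but $\m_B(g,H)=\infty$;
\item $\mb_3(g,H')=\infty$ if $0<H'<H$, and $\m_B(g,H')\leq\mb_2(g,H)$ if $H'>H$, so none of $\m_B,\mb_2,\mb_3$ is continuous at $(g,H)$;
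\item there are metrics $\tilde\gamma$ on $\Omega$, arbitrarily close to $\gamma$ in $C^\infty$, with $R>0$ and the same Bartnik data, for which
\[
\mb_2(g,H)<\mb_1(\Omega,\tilde\gamma)=\infty .
\]
\end{enumerate}
The same holds if extensions are required to be diffeomorphic to $\R^3$ minus a ball.
\end{thm}

\begin{proof}
Part (i) follows from Propositions \ref{prop-exists} and \ref{prop-rigid}, Theorem \ref{thm-defns} and Remark \ref{rmk-classes}. Part (ii) then follows from Proposition \ref{prop-sandwich}.

For (iii), choose a defining function $\varrho\geq0$ for $\p\Omega$ whose critical points all lie inside a closed ball $O$ on which $R>0$. For large $k$, the function $w=e^{k\varrho}-1-k\varrho$ has $\Delta w>0$ outside $O$, and both $w$ and $dw$ vanish on $\p\Omega$. So for small $t>0$, the metric $\tilde\gamma=(1-tw)^4\gamma$ has $R>0$ and the same Bartnik data.

Suppose $(\Omega,\tilde\gamma)$ had a smooth outer-minimising extension. It would have $R>0$ on a Gaussian collar $d\tau^2+g_\tau$ of its boundary. Replace $d\tau^2$ by $(1+\epsilon\xi)^2d\tau^2$, where $\xi\geq0$ is a cut-off function equal to $1$ at the boundary. For small $\epsilon>0$ this keeps $R\geq0$. It enlarges the metric without changing $g$, so the boundary remains outer-minimising. Its mean curvature is now $H/(1+\epsilon)$, contradicting (ii).
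\end{proof}

The regions $(\Omega,\tilde\gamma)$ are locally extendable, since $R>0$. Within this class of extensions, therefore, \eqref{eq-convex} cannot be weakened to $H>0$ in either the equivalence theorem or the continuity theorem of \cite{McC}. Likewise, strictness is needed in Theorem \ref{thm-defns}, and the exceptional set in Theorem \ref{thm-cont} can be nonempty.

\end{document}
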